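\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Br}{\mathrm{Br}}

\title[A short proof of the Wu--Ye theorem]{A short proof of the Wu--Ye theorem on splittings of the $(2,3,M)$ Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wu and Ye proved that the triangle Artin group with labels $(2,3,M)$ is not a graph of free groups when $M$ is odd, and is an amalgam $F_3*_{F_7}F_4$ when $M\ge 6$ is even. We give short proofs of both statements, using only textbook facts about free groups and trees.
\end{abstract}

\maketitle

\section{Introduction}

Write $\{a,b\}_M$ for the alternating word $aba\cdots$ of length $M$. For $M\ge2$ let
\[
G=\mathrm{Art}_{23M}=\langle\, a,b,c \mid ac=ca,\ \ bcb=cbc,\ \ \{a,b\}_M=\{b,a\}_M \,\rangle .
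\]
We write $F_n$ for the free group of rank $n$, and $F(X)$ for the free group with basis $X$.

\begin{theorem}[Wu--Ye {\cite[Theorem 1.3]{WY}}]\leavevmode
\begin{enumerate}
\item[(i)] If $M$ is odd, then $G$ is not the fundamental group of any graph of free groups. Neither the graph nor the ranks are assumed to be finite.
\item[(ii)] If $M\ge 6$ is even, then $G\cong F_3*_{F_7}F_4$, where $F_7$ has index two in $F_4$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results and proofs}
Squier \cite{Sq} split the three Euclidean triangle Artin groups by algebraic means; this includes (ii) for $M=6$. Jankiewicz \cite{J1,J2} split all triangle Artin groups whose labels are not of the form $(2,2,M)$ or $(2,3,M)$, and showed that the spherical ones do not split as graphs of finite rank free groups. She conjectured that $\mathrm{Art}_{23M}$ splits for all $M\ge7$. The theorem confirms this for even $M$ and refutes it for odd $M$.

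Wu and Ye prove (ii) from a presentation with six generators and six relations due to Hanham \cite{Ha}. They cut its presentation complex along a height function, identify three level graphs and the maps between them, and apply van Kampen's theorem. Meyer obtained (ii) independently, and the proof in \cite[\S2]{Me} uses the same method.

For (i), Wu and Ye classify the actions on trees of odd dihedral Artin groups, and then those of the Artin groups with labels $(2,\text{odd},\text{odd})$. They then analyse the stabilizers separately for $3\mid M$ and $3\nmid M$, quoting \cite{J2} for $M=3$. To exclude actions on a line they need that $[G,G]$ is not free. For $3\nmid M$ this follows from their Reidemeister--Schreier computation. In general they deduce it from the Feighn--Handel coherence theorem \cite{FH} and incoherence theorems of Gordon \cite{Go} and Wise \cite{Wi}. We know of no other proofs of the theorem.

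\subsection*{What is new}
Our contribution is a simpler proof, which uses none of the results just mentioned.
\begin{itemize}
\item For (ii), one change of generators gives the four-relation presentation \eqref{pres}, from which the amalgam can be read off. Hanham's presentation, the $2$-complex and its decomposition are not needed.
\item For (i), we show that an action on a tree with free stabilizers forces $a=c$. In the main case this comes from the identity
\[
(ac^{-1})(cbc)(ac^{-1})=aba
\]
and the uniqueness of square roots in free groups. No classification of actions is needed, and the argument is the same for all odd $M\ge3$.
\item Actions on a line are excluded by the Hopf property of free groups. This replaces both the coherence theorems and the Reidemeister--Schreier computation.
\end{itemize}

Several ideas are borrowed. The elements $x,y,zy$ of Section~\ref{even}, read backwards, are the generators of $F_3$ used in \cite{WY}, which come from \cite{Ha}. Step 2 there is Stallings' method \cite{St}. The three cases of Section~\ref{odd}, and the point $p$ fixed by $\Delta$, $s$ and $ac^{-1}$, also occur in \cite[\S4]{WY}, where they are reached by a longer route. The use of $t-1$ in Case 3 is a classical device from knot theory; compare \cite{Mi}.

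\section{Even $M$}\label{even}

Let $M=2m$ with $m\ge3$.

\subsection*{Step 1: a presentation}
Put
\[
y=cb,\qquad s=cbc,\qquad x=c^{-1}(ab)c,\qquad z=(ab)^m .
\]
Since $c=y^{-1}s$, $b=c^{-1}y$ and $a=cxc^{-1}b^{-1}$, the elements $x,y,s$ form a basis of $F(a,b,c)$. We take $z$ as a fourth generator, with defining relation $z=cx^mc^{-1}$, and rewrite the four relations in turn.
\begin{itemize}
\item We have $s^2=cbc\cdot cbc$ and $y^3=cbc\cdot bcb$. So $bcb=cbc$ is equivalent to $s^2=y^3$. Given this relation, $b=sy^{-1}$, and $s^2$ commutes with $c=y^{-1}s$.
\item We have $xy=c^{-1}a\,c^{-1}s^2c^{-1}$. So $c$ commutes with $a$ if and only if it commutes with $xy$. As $c=y^{-1}s$, this says $s(xy)s^{-1}=yx$.
\item The relation $z=cx^mc^{-1}$ says $sx^ms^{-1}=yzy^{-1}$.
\item The relation $(ba)^m=(ab)^m$ says $bzb^{-1}=z$, that is, $s(y^{-1}zy)s^{-1}=z$.
\end{itemize}
Hence $G$ has generators $x,y,z,s$ and defining relations
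\begin{equation}\label{pres}
s^2=y^3,\qquad s(xy)s^{-1}=yx,\qquad sx^ms^{-1}=yzy^{-1},\qquad s(y^{-1}zy)s^{-1}=z .
\end{equation}

\subsection*{Step 2: seven independent words}
We claim that the words in $x,y,z$ occurring in \eqref{pres}, namely
\begin{equation}\label{seven}
y^3,\quad xy,\quad yx,\quad x^m,\quad yzy^{-1},\quad y^{-1}zy,\quad z,
\end{equation}
freely generate a subgroup of $F(x,y,z)$.

Consider the labelled graph with vertex set $\Z/m$, an $x$-edge $i\to i+1$ for each $i$, three $y$-edges $0\to-1\to1\to0$, and a $z$-loop at each of $-1,0,1$. These three vertices are distinct because $m\ge3$. So no two edges with the same label have the same origin or the same terminus. Reduced paths therefore spell reduced words, and the fundamental group based at $0$ embeds in $F(x,y,z)$.

The two $y$-edges at $0$ and the $x$-path $1\to2\to\dots\to m-2$ (a single vertex if $m=3$) form a spanning tree. The other seven edges give the free basis
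\[
y^3,\quad xy,\quad yx,\quad y^{-1}x^{m-2}y^{-1},\quad yzy^{-1},\quad y^{-1}zy,\quad z .
\]
Multiplying the fourth element by $xy$ on the left and by $yx$ on the right turns this basis into \eqref{seven}, which proves the claim.

\subsection*{Step 3: the amalgam}
In $F(s,g_1,g_2,g_3)$, the words with even exponent sum in $s$ form a subgroup $C$ of index two. Its Schreier basis for the transversal $\{1,s\}$ is
\[
s^2,\quad g_1,\quad sg_1s^{-1},\quad g_2,\quad sg_2s^{-1},\quad g_3,\quad sg_3s^{-1}.
\]
By Step 2, sending these elements in order to the words \eqref{seven} embeds $C$ in $F(x,y,z)$. The amalgam
\[
F(x,y,z)*_C F(s,g_1,g_2,g_3)
\]
is presented by the seven relations that equate the two lists. Three of them are $g_1=xy$, $g_2=x^m$ and $g_3=y^{-1}zy$. After we use these to eliminate the $g_i$, the other four are exactly \eqref{pres}. So the amalgam is $G$, and (ii) is proved. \qed

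\section{Odd $M$}\label{odd}

\subsection*{Standard facts}
Subgroups of free groups are free. In a free group, commuting elements are powers of a common element, and square roots are unique: $g^2=h^2$ implies $g=h$. A surjection between free groups of the same finite rank is injective (the Hopf property). See \cite[Chapter I]{LS}.

The fundamental group of a graph of free groups acts without inversions on its Bass--Serre tree, and the stabilizer of every point is free. An automorphism $g$ of a tree without inversions is either \emph{elliptic}, meaning that it fixes a point, or \emph{hyperbolic}. In the second case it preserves a unique line, its axis $L_g$, and translates it by some distance $\ell(g)>0$. We orient $L_g$ in the direction of translation. We use the following facts; see \cite[\S I.6]{Se} and \cite[\S1]{CM}.
\begin{itemize}
\item[(T1)] Two commuting elliptic elements have a common fixed point. Two commuting hyperbolic elements have the same axis, up to orientation.
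\item[(T2)] If $g$ is hyperbolic and $q$ is any point, then the middle segment of length $\ell(g)$ of the geodesic from $q$ to $gq$ runs along $L_g$ in the positive direction.
\end{itemize}

\subsection*{Setup}
Let $M\ge3$ be odd. Let $\deg\colon G\to\Z$ send $a,b,c$ to $1$, and put
\[
\Delta=\{a,b\}_M,\qquad s=cbc,\qquad u=ac^{-1}=c^{-1}a .
\]
The relations give $a\Delta=\Delta b$, $b\Delta=\Delta a$ and $\Delta^2=(ab)^M$. Thus conjugation by $\Delta$ swaps $a$ and $b$, and $\Delta^2$ commutes with both. Likewise $s$ swaps $c$ and $b$, and $s^2=(cb)^3$. In particular $a,b,c$ are conjugate.

We have $u\ne1$. Indeed, sending $a,b,c$ to the reflections in the sides of a spherical or hyperbolic triangle with angles $\pi/2,\pi/3,\pi/M$ defines a homomorphism under which $a$ and $c$ have different images.

Suppose that $G$ acts on a tree without inversions and with free stabilizers. We show that $u=1$, a contradiction. Being conjugate, $a,b,c$ are either all elliptic or all hyperbolic with the same translation length. In the second case $L_a$ and $L_c$ are the same line, by (T1).

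\subsection*{Case 1: the generators are elliptic}
By (T1), $a$ and $c$ are commuting elements of a free stabilizer. So they are powers of a common element. Both have degree $1$, so the exponents agree and $u=1$.

\subsection*{Case 2: the generators are hyperbolic and the lines $L_a$, $L_b$ are different}
The element $ab$ fixes a point $q$. Otherwise $(ab)^M$ would be a hyperbolic element commuting with $a$ and $b$, and the two lines would coincide by (T1). So $bq=a^{-1}q$. Applying (T2) to $b$ and to $a^{-1}$ shows that $I=L_a\cap L_b$ is an interval of positive length, on which the orientations of $L_a$ and $L_b$ are opposite.

Now $\Delta$ swaps the oriented lines $L_a$ and $L_b$, so it maps $I$ onto itself and reverses it. Hence $I$ is not a ray. It is not a line either, because $L_a$ and $L_b$ are different. So $I$ is a bounded segment, and $\Delta$ fixes its midpoint $p$.

The same argument applies with $c,s,3$ in place of $a,\Delta,M$, and $L_c\cap L_b$ is the same segment $I$. So $s$ fixes $p$, and $L_c$ is also oriented opposite to $L_b$ on $I$. Thus $a$ and $c$ translate their common axis by the same distance in the same direction, and $u$ fixes $p$.

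The free group $G_p=\operatorname{Stab}(p)$ therefore contains $\Delta$, $s$, $u$ and
\[
usu=(ac^{-1})(cbc)(c^{-1}a)=aba .
\]
Since $aba$ commutes with $\Delta^2$, it commutes with $\Delta$, the unique square root of $\Delta^2$ in $G_p$. But $\Delta$ swaps $a$ and $b$. Hence
\[
aba=bab .
\]
It follows that $w=bacb=bcab$ swaps $a$ and $c$:
\[
wa=bc\,(aba)=(bcb)\,ab=cw,\qquad wc=ba\,(cbc)=(bab)\,cb=aw .
\]
So the element $g=awc=(aba)s$ of $G_p$ satisfies $gug^{-1}=u^{-1}$. Then $(ug)^2=g^2$, and uniqueness of square roots gives $u=1$.

\subsection*{Case 3: the generators are hyperbolic with a common axis}
Now $G$ acts on this line by translations. So $K=[G,G]$ fixes the line pointwise, and $K$ is free. Since the generators are conjugate, $K=\ker(\deg)$.

Put $v_i=c^i(bc^{-1})c^{-i}$. Then $bcb=v_0v_2c^3$ and $cbc=v_1c^3$. This gives the usual description of the braid group $\Br_3=\langle b,c\mid bcb=cbc\rangle$:
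\begin{equation}\label{braid}
\Br_3=\langle\, v_0,v_1,c\mid cv_0c^{-1}=v_1,\ \ cv_1c^{-1}=v_0^{-1}v_1\,\rangle=F(v_0,v_1)\rtimes\langle c\rangle .
\end{equation}
In $G$, the subgroup $\langle u,v_0,v_1\rangle$ of $K$ is therefore normalized by $c$. Together with $c$ it generates $G$, so it equals $K$. Thus $K$ has finite rank $r$, and $V=K/[K,K]\cong\Z^r$.

Let $t$ be the automorphism of $V$ induced by conjugation by $c$. The group $G/[K,K]=V\rtimes\langle c\rangle$ has commutator subgroup $V$, and it becomes abelian when we factor out $(t-1)V$. So the endomorphism $t-1$ of $V\cong\Z^r$ is surjective, and hence injective. Since $c$ commutes with $u$, the class of $u$ in $V$ is zero. So the normal closure $N$ of $u$ in $G$ lies in $[K,K]$, and $K/N$ also has abelianization $\Z^r$.

On the other hand,
\[
G/N=\langle\, b,c\mid bcb=cbc,\ \ \{c,b\}_M=\{b,c\}_M\,\rangle .
\]
Cancelling $cbc=bcb$ from the left shortens both sides of the second relation by three letters. So we may replace $M$ by its remainder modulo $3$. Remainder $0$ gives $G/N=\Br_3$. Remainder $1$ or $2$ gives $b=c$, so $G/N=\Z$. In either case the degree kernel $K/N$ is free: it is $F(v_0,v_1)$ by \eqref{braid}, or it is trivial.

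Thus $K\to K/N$ is a surjection between free groups of rank $r$. By the Hopf property $N=1$, so $u=1$. This completes the proof of (i). \qed

\section{Complement: the labels $M=2$ and $M=4$}

The theorem does not mention these two labels, which are treated in \cite{J2}. We add a direct argument, so that the full statement is proved here: \emph{$\mathrm{Art}_{23M}$ is a graph of free groups if and only if $M\ge6$ is even.}

The group $\Z^3$ cannot act on a tree without inversions and with free stabilizers. If it contains a hyperbolic element, then it acts on the axis of that element by integer translations, and a subgroup $\Z^2$ fixes the axis. Otherwise two basis elements have a common fixed point, by (T1). So it suffices to find $\Z^3$ in $G$.

For $M=2$ we have $G=\langle a\rangle\times\Br_3$, and the trefoil group $\Br_3$ contains its peripheral subgroup $\langle c,(cb)^3\rangle\cong\Z^2$. For $M=4$, the element $a$ commutes with $bab$ and with $c$, and
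\[
b\cdot cbabc=cbc\cdot abc=cba\cdot cbc=cbabc\cdot b .
\]
So $a$, $bab$ and $cbabc$ commute pairwise. The homomorphism $G\to\Z^3\rtimes S_3$ given by $a\mapsto e_1$, $b\mapsto(1\,2)$, $c\mapsto(2\,3)$ sends them to the standard basis $e_1,e_2,e_3$. Hence they generate $\Z^3$.

\end{document}
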